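# Exact Thresholds for the Conductance Anomalies of Normal-Insulator-Superconductor Contacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the subgap conductance of a dirty normal wire, joined to a superconductor through a tunnel barrier, is largest at zero voltage. Let $g$ be the ratio of the barrier conductance to the wire conductance. Within the Usadel theory with a large gap, we prove that zero voltage is the global maximum for a uniform wire if and only if $g\le g_c\approx1.25$, where $g_c$ is the root of an elementary equation. Beyond $g_c$ the peak moves continuously to finite voltage. For wires of arbitrary cross-section profile we find the corresponding sharp constant, which lies between $\pi/(2\sqrt2)$ and $1.123$.

Experiments on contacts between a superconductor and a disordered conductor show two kinds of subgap conductance peak. One is the zero bias anomaly (ZBA) of resistive contacts [1]. The other is a finite bias anomaly (FBA), seen in more transparent ones [2,3]. By solving the Usadel equation numerically, Yip [4] found that a single wire passes from the first to the second as the barrier resistance is lowered.

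The two limits are well understood [5–7], but to our knowledge the boundary between them has been located only numerically. It has been placed near equal barrier and wire resistances [3,4]; see also [8]. The closest work is that of Tanaka, Golubov and Kashiwaya [9]. They expressed the curvature of the resistance at zero voltage through energy derivatives of the Green's function, and reported a numerical threshold near $1.4$. Closed formulas exist for double-barrier junctions whose resistance lies in the barriers [10,11], but these do not cover a wire as resistive as its barrier. Moreover, the curvature cannot exclude a higher peak at finite voltage. In this paper we find the boundary exactly, control all voltages, and determine how much of the result is independent of the shape of the wire.

Consider a quasi-one-dimensional dirty wire at zero temperature, with a normal reservoir at one end and the barrier and superconductor at the other. Let $s\in[0,1]$ be the fraction of the wire resistance measured from the normal reservoir. The geometry then enters through a continuous function $w(s)>0$, proportional to the square of the cross section, with $\int w=1$. A uniform wire has $w=1$. Resistances are in units of the normal resistance of the wire. The energy $\epsilon=eV$, the gap $\Delta$ and the spin-flip rate $\gamma\ge0$ are in units of the Thouless energy $E_D$, which is $D/L^2$ for a uniform wire.

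For $0\le\epsilon<\Delta$, the Usadel equation [12] with the Kupriyanov–Lukichev condition [13] for the complex angle $\theta=u+iv$ is

$$\theta''=-2i\epsilon w\sin\theta+\gamma w\sin2\theta,\qquad \theta(0)=0,\qquad \theta'(1)=g\cos(\theta_1-i\eta).\tag{1}$$

Here $\tanh\eta=\epsilon/\Delta$, and the subscript 1 on a function of $s$ denotes its value at $s=1$. The physical solution has a nonnegative density of states, $\mathrm{Re}\cos\theta\ge0$. With $\hat g=g\cosh\eta$, the differential resistance is [4,5]

$$R=\frac1{G}=\int_0^1\mathrm{sech}^2v\,ds+\frac1{G_T},\qquad G_T=\hat g\sin u_1\cosh v_1 .\tag{2}$$

At $\epsilon=\gamma=0$ one has $\theta=\varphi s$, which gives the known result [6]

$$R_0(g)=1+1/\kappa,\qquad \varphi=g\cos\varphi,\qquad \kappa=\varphi\tan\varphi=g\sin\varphi .\tag{3}$$

We shall also need $c=\cot^2\varphi/(1+\kappa)$, which decreases with $\varphi$. Our results are the following.

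**A. Arbitrary profile.** *There is a constant $g_*$, with $\pi/(2\sqrt2)<g_*<1.123$, such that*
$$R(\epsilon)\ge R_0(\hat g)\quad\text{whenever }\hat g\le g_*,$$
*for every $w$, $\gamma$ and $\Delta$. Equality holds only at $\epsilon=\gamma=0$. In particular, for $\Delta=\infty$, $\gamma=0$ and $g\le g_*$, every wire has $G(V)<G(0)$ at all $V\neq0$. For each $g>g_*$ some wire has a strict local minimum of $G$ at $V=0$.*

**B. Uniform wire.** *Let $w=1$, $\gamma=0$, $\Delta=\infty$. Put $E=\cos\varphi+\varphi\sin\varphi$ and*
$$I_1=\tfrac18(\sin2\varphi-2\varphi\cos2\varphi),\qquad I_2=(\varphi^2-2)\sin\varphi+2\varphi\cos\varphi,$$
$$I_3=\tfrac12(\varphi-\sin\varphi\cos\varphi),\qquad I_4=\sin\varphi-\varphi\cos\varphi,$$
$$N(\varphi)=\frac{E^2I_3-2EI_4+\varphi^3/3}{c}+\frac{\varphi+\sin\varphi\cos\varphi}{2}\,I_4^2-E(EI_1-I_2).\tag{4}$$
*The function $N$ has exactly one zero $\varphi_c$ in $(0,\pi/2)$, and $g_c=\varphi_c/\cos\varphi_c$ lies between $1.244$ and $1.259$. If $g\le g_c$, then $G(V)<G(0)$ for all $V\ne0$. If $g>g_c$, then $V=0$ is a strict local minimum and the maximum is attained at finite voltage. As $g\downarrow g_c$, the peak position scales as $(g-g_c)^{1/2}$ and its height above $G(0)$ as $(g-g_c)^2$.*

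The proofs are analytic. All decimals below are values or bounds of elementary functions.

We first check that $G$ is well defined. The real part of (1) gives
$$(\cos u)''=-\big[u'^2+2\epsilon w\sin u\sinh v+2\gamma w\sin^2u\cosh2v\big]\cos u,$$
with $(\cos u)'=-g\,\mathrm{Re}\sin(\theta-i\eta)\cos u$ at $s=1$. For a physical solution any zero of $\cos u$ would be a double zero of a solution of this linear equation. That is impossible, so $|u|<\pi/2$. The function $n=\ln(\cosh v/\cos u)$ then satisfies $n(0)=n'(0)=0$ and

$$n''=\frac{u'^2}{\cos^2u}+\frac{v'^2}{\cosh^2v}+2\gamma w|\sin\theta|^2,\qquad n'(1)=\frac{\hat g\sin u_1}{\cosh v_1}.\tag{5}$$

Hence $n$ is increasing and $n\le\hat g$.

Given two physical solutions $\theta_a,\theta_b$, let $d=(\theta_a-\theta_b)/2$ and $\chi=\sin d$. Then
$$\chi''=\big[-i\epsilon w(\cos\theta_a+\cos\theta_b)+2\gamma w\cos^2d\,\cos(\theta_a+\theta_b)-d'^2\big]\chi,$$
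with $\chi'=-\frac g2\sum_j\sin(\theta_j-i\eta)\chi$ at $s=1$. Multiply by $\chi^*$, integrate, and take the real part. The standard ground-state substitution with $f_j=\cos u_j$ gives
$$0=\tfrac12\sum_j\int f_j^2\,|(\chi/f_j)'|^2+\int\Big\{\tfrac12\sum_ju_j'^2-\mathrm{Re}\,d'^2+\gamma w\Big[\tfrac12\sum_j\cosh2v_j+\mathrm{Re}\cos(\theta_a+\theta_b)\Big]\Big\}|\chi|^2 .$$
The expression in braces is nonnegative and $\chi(0)=0$, so $\chi=0$. The same computation with $\theta_a=\theta_b$ shows that the linearized problem is invertible. Continuation from $g=0$, using the bound $n\le \hat g$, therefore yields a unique physical solution, analytic in $\epsilon$ and $g$.

For $\Delta=\infty$ and $\gamma=0$ we also have $G\to0$ as $\epsilon\to\infty$, locally uniformly in $g$. Indeed, integrating
$$(u'v-uv')'=2\epsilon w(u\sin u\cosh v+v\sinh v\cos u)$$
gives $\int|\theta|^2=O(1/\epsilon)$, while (5) bounds $\int|\theta'|^2$. Thus $\theta_1\to0$. A minimum at $V=0$ therefore always implies an FBA.

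Before proving A and B it helps to separate the two effects that compete in (2). A finite energy rotates the phase of the pair amplitude. This raises the conductivity of the wire, but it also reduces the amplitude at the barrier. We therefore write the Riccati amplitude [14] in polar form,
$$\tan(\theta/2)=\tan(U/2)\,e^{i\alpha},$$
and put $S=\sin U$, $C=\cos U$, $y=\sin\alpha$ and $H=\cosh^2v$. Then

$$C=e^{-n},\quad H=\frac1{1-S^2y^2},\quad \cos\theta=H(C-iS^2y\cos\alpha),\quad \mathrm{Re}\sin\theta=HS\cos\alpha .\tag{6}$$

By (5), $U'>0$ on $[0,1]$. The function $\zeta=\ln\tan(\theta/2)$ has $\zeta'=U'/S+i\alpha'$ and obeys
$$\zeta''=-\cos\theta\,\zeta'^2-2i\epsilon w+2\gamma w\cos\theta.$$
The energy drops out of the real part of this equation. Combining that real part with $H'=2H^2Sy(CyU'+S\alpha'\cos\alpha)$, we find for $P=HU'$

$$P'=H^2SC\,(\alpha'^2+y^2U'^2+2\gamma w)\ \ge0 .\tag{7}$$

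At the barrier, (2), (5) and (6) give

$$P_1=\hat gH_1\cos\alpha_1\cos U_1,\qquad G_T=P_1\tan U_1 .\tag{8}$$

Integrating $(U/P)'=1/H-UP'/P^2$ gives

$$1-\frac{U_1}{P_1}=\int_0^1\Big[S^2y^2+USC\Big(y^2+\frac{\alpha'^2+2\gamma w}{U'^2}\Big)\Big]ds .\tag{9}$$

From now on $\varphi,\kappa,c$ and $R_0$ refer to $\hat g$. Add $c$ times the right side of (9), minus $c$ times its left side, to $R=1-\int S^2y^2ds+\cot U_1/P_1$. The result is the exact identity

$$R-R_0=\frac{\mathcal D(U_1)}{P_1}+\Big(c+\frac1\kappa\Big)\Big(\frac1{H_1\cos\alpha_1}-1\Big)+\int_0^1\Big[a(U)\frac{\alpha'^2+2\gamma w}{U'^2}-b(U)y^2\Big]ds,\tag{10}$$

where
$$a=cUSC,\qquad b=(1-c)S^2-a,\qquad \mathcal D(U)=\cot U+cU-(c+1/\kappa)\hat g\cos U .$$
Our choice of $c$ makes $\mathcal D(\varphi)=\mathcal D'(\varphi)=0$. Since $\mathcal D''\ge2\cos U/\sin^3U$, we have $\mathcal D\ge0$.

Two elementary bounds will be used with (10). First, $U_1\le P_1$ by (9), and $H\cos\alpha\le1/(2SC)$ by (6). Hence (8) gives

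$$2U_1\sin U_1\le\hat g .\tag{11}$$

Second, $\cos\alpha\le1-y^2/2-y^4/8$ gives

$$1-H\cos\alpha\ge(\tfrac12-S^2)y^2+Hy^4\big[\tfrac18-S^2(S^2-\tfrac12)\big]\ge(\tfrac12-S^2)y^2\qquad(S^2\le\tfrac23).\tag{12}$$

Consider first high barriers, $\hat g\le\pi/(2\sqrt2)$, that is $\varphi\le\pi/4$. Then $U_1\le\pi/4$ by (11), and $c\ge1/(1+\pi/4)$. So $b=S^2[1-c(1+U\cot U)]<0$ for $0<U<\pi/4$, and every term of (10) is nonnegative. Equality requires $\gamma=0$ and $v\equiv0$, and then $\epsilon=0$ by (1). This proves the inequality in A for this range.

The sharp constant comes from the quadratic part of (10). With a dot denoting $d/dU$, define

$$\mathcal Q[y]=\int_0^\varphi(a\dot y^2-by^2)\,dU-\ell\,y(\varphi)^2,\qquad \ell=(\cot\varphi+c\varphi)(\sin^2\varphi-\tfrac12).\tag{13}$$

For $\pi/4\le\varphi\le0.8$ we have $0.785\le(1-c)/c\le0.934$, and so $|b|\le a/4$. Let $Y$ be the regular solution of $d(a\dot Y)/dU+bY=0$ with $Y(0)=1$, and let $k=-a\dot Y/Y$. Then $\dot k=b+k^2/a$. As long as $|k|\le a/2$ we have $|\dot k|\le a/2$, hence $|k|\le Ua/2$ because $a$ increases. This bound therefore persists up to $U=\varphi$, and $Y>0$. Completing the square,
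$$\mathcal Q[y]=\int_0^\varphi a(\dot y+ky/a)^2dU-[k(\varphi)+\ell]\,y(\varphi)^2 .$$

The minimum of $\mathcal Q$ at $y(\varphi)=1$ is thus $-k(\varphi)-\ell$. It decreases strictly with $\varphi$. To see this, continue $y$ as a constant and note that $c$ decreases, $b>0$ on the added interval, and $\ell$ increases. (The logarithmic derivatives of the two factors of $\ell$ exceed $-6$ and $60$.) The minimum is positive at $\varphi=\pi/4$. It is negative at $\varphi=0.79$, where $\mathcal Q[1]=cI_1-(1-c)I_3-\ell\approx-0.0031$. We define $\varphi_*\in(\pi/4,0.79)$ as the unique root of

$$k(\varphi)+\ell=0,\tag{14}$$

and set $g_*=\varphi_*/\cos\varphi_*<1.1225$.

Now let $\pi/4<\varphi\le\varphi_*$, so that $\mathcal Q\ge0$ and $c\ge0.546$. The function $b$ changes sign once, at a point $U_0\in(0.69,\pi/4)$, and $b<0.014$ for $U\le0.79$. If $U_1\le U_0$, all terms of (10) are nonnegative and the first is positive. So assume $U_1>U_0$. By (11), $U_1<0.791$ and $\sin^2U_1-\frac12<0.0057$.

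Put $X=P_1-U_1$ and $\rho=P_1/U'\ge1$. Then $\int_0^{U_1}(\rho-1)dU=X$, and (9) gives
$$X\ge\int_{0.49}^{U_1}(0.2\,\dot y^2+0.42\,y^2)\,dU .$$
This interval is longer than $0.2$, so on it $y^2\le5.5\int y^2+2\int\dot y^2\le14X$. Equations (8) and (12) then give $P_1\le\hat g\cos U_1+0.07X$, that is $\hat g\cos U_1-U_1\ge0.93X$. Hence $U_1\le\varphi$. By concavity $\hat g\cos U_1-U_1\le(1+\kappa)(\varphi-U_1)$, so $\varphi-U_1\ge X/2$.

After multiplication by $P_1$, the three terms of (10) are bounded as follows.

- The first is at least $0.48X^2$, because $\mathcal D''\ge3.9$ on $(0,0.79]$.
- The second is at least $-\ell y_1^2$, by (12) and because $\cos U(\sin^2U-\frac12)$ increases on $[0,\varphi]$.
- The third is at least $\int_0^{U_1}(a\dot y^2-by^2)dU-0.014\cdot14X^2$. The last term accounts for the weight $\rho-1$ where $b>0$.

Continue $y$ as a constant on $[U_1,\varphi]$, where $b>0$. We obtain
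$$P_1(R-R_0)\ge\mathcal Q[y]+0.28X^2\ge0.28X^2 .$$
Since $X=0$ only if $\epsilon=\gamma=0$, the inequality in A is proved.

For the rest of the proofs take $\Delta=\infty$ and $\gamma=0$. Then $u$ is even and $v$ is odd in $\epsilon$. Let
$$\Gamma_\kappa(s,s')=\min(s,s')-\frac{\kappa ss'}{1+\kappa}$$
be the Green's function of $-d^2/ds^2$ with $f(0)=0$ and $f'(1)=-\kappa f(1)$. Then $v=\epsilon Z+O(\epsilon^3)$, with $Z=\Gamma_\kappa[2w\sin\varphi s]$. Define

$$A=\int_0^1su''ds=g\cos u_1\cosh v_1-u_1=2\epsilon\int_0^1ws\cos u\sinh v\,ds,\qquad \delta=\varphi-u_1 .\tag{15}$$

To second order, $A=(1+\kappa)\delta+\varphi v_1^2/2$ and $R-R_0=(\delta\cot\varphi-v_1^2/2)/\kappa-\int v^2$. Therefore

$$\lambda(R-R_0)=\epsilon^2F+O(\epsilon^4),\qquad F=2\int_0^1ws\cos(\varphi s)Z\,ds-\lambda\int_0^1Z^2ds-BZ_1^2,\tag{16}$$

where $\lambda=\varphi/c$ and $B=\frac12[\varphi+(1+\kappa)\tan\varphi]$. Expanding (10) instead shows that $F=\mathcal Q[Z/\sin\varphi s]/c$.

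To show that $g_*$ cannot be increased, we need a wire with $\mathcal Q<0$. For $\varphi_*<\varphi\le0.8$ take $y=Y$. For $\varphi\ge0.8$ take $y=1$. This works because $\int_0^\varphi b\,dU$ is positive at $0.8$ and increases thereafter. In both cases $z=y\sin U$ has $\ddot z<0$ and $\dot z(\varphi)>0$. For $y=Y$ this follows from $|\dot Y|\le UY/2$ and
$$\ddot z=-SY(1+b/a)+\dot Y\,\frac{U-SC}{UC}\le-SY\Big(\frac34-\frac{U^3}{3SC}\Big)<0 .$$
So $Z(s)=z(\varphi s)$ belongs to the profile $w=-Z''/(2\sin\varphi s)>0$ together with a positive point mass at $s=1$. Physically, the point mass is a cavity next to the barrier. Smoothing it changes $y$ arbitrarily little in $H^1$, and normalizing $w$ only rescales $\epsilon$. Thus $F<0$ for an admissible wire, which completes the proof of A.

We turn to the uniform wire. Here $Z=2z(\varphi s)/(\varphi^2E)$ with $z(U)=E\sin U-U$ and $z(\varphi)=I_4\cos\varphi$. Put
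$$J_1=\int_0^\varphi Uz\cos U\,dU=EI_1-I_2,\qquad J_2=\int_0^\varphi z^2dU=E^2I_3-2EI_4+\varphi^3/3 .$$
Then (16) gives $F=-4N/(\varphi^4E^2)$, with $N$ as in (4). For $\varphi\le\pi/4$ we have $\mathcal Q>0$, so $N<0$.

For $\varphi\ge\pi/4$ we differentiate (4), using four facts:
$$\partial_\varphi z=\varphi\cos\varphi\sin U,\qquad z(U)\ge z(\varphi)\frac{\sin U}{\sin\varphi},\qquad J_1\le(E-1)I_1,\qquad -\frac{d\ln c}{d\varphi}\ge5 .$$
They give
$$\frac{dN/d\varphi}{\varphi I_4}\ge\sin\varphi\,(\varphi+\sin\varphi\cos\varphi)+(1+\kappa)\Big[2I_3\sin\varphi+(\sin^2\varphi+5I_3)\frac{I_4}\varphi\Big]-E\cos^2\varphi-(2E-1)\frac{I_1}{I_4}\cos\varphi .$$
On $[\pi/4,\pi/2)$ the positive terms increase and the subtracted terms decrease. At $\pi/4$ the right side exceeds $1.68-1.53$. So $N$ is strictly increasing. Since $N(0.835)\approx-2.3\times10^{-4}$ and $N(0.84)\approx7.7\times10^{-4}$, it has a single, simple zero between these points. This proves the FBA for $g>g_c$.

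It remains to exclude a peak at any voltage when $\pi/4\le\varphi\le\varphi_c$. In this range $F\ge0$, $\varphi<0.84$, $1.11<g<1.26$ and $0.785<\kappa<0.938$. Suppose that $R\le R_0$ at some $\epsilon>0$. We reach a contradiction in four steps. Write
$$\sigma=\sin u_1,\qquad h=\cosh v_1=1+p,\qquad m=\sigma h,\qquad \psi=\arctan\sinh v,\qquad \Xi=\int\psi'^2 .$$

*(i) Both $u$ and $v$ are positive for $s>0$.* Integrating (5) gives $\Xi+\mathrm{artanh}^2\sigma\le g\sigma/h$. Hence, with $\xi=h^{-2}\le1$,
$$\Xi\le\xi(1.26m-m^2)-\tfrac23m^4\xi^2-\tfrac{23}{45}m^6\xi^3 .$$
If $m\ge m_0$ with $0\le m_0\le0.65$, this implies $\Xi\le0.397-\frac23m_0^4-\frac{23}{45}m_0^6$. On the other hand, $\int\tanh^2v\le\int\psi^2\le4\Xi/\pi^2$, so $R\le R_0$ implies $1/m\le1.415+0.511\,\Xi$. Alternating these two bounds from $m_0=0$ gives $m\ge0.618$, then $\Xi\le0.272$, then $m\ge0.643$, and finally

$$\Xi<\tfrac14,\qquad m\ge0.648 .\tag{17}$$

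It follows that $|\psi|<\frac12$, $\cosh v\le1.14$, $\sinh v/v\le1.047$, $\sigma\ge0.568$ and $\int H^{-1}\ge0.898$.

For $w=1$ the quantity $\theta'^2-4i\epsilon\cos\theta$ is constant along the wire. The triangle inequality therefore gives
$$4\epsilon(h-\cos u_1)\le g^2(h^2-\sigma^2)+|\theta'(0)|^2 .$$
We bound the two terms on the right in turn. Using $\cos u_1\le1-\sigma^2/2-\sigma^4/8$,
$$h^2-\sigma^2-3.2(h-\cos u_1)\le h^2-3.2h+3.2-2.6\sigma^2-0.4\sigma^4 .$$
With $\sigma^2$ replaced by its lower bound $0.419/h^2$, the right side increases on $1\le h\le1.14$ and is negative at $1.14$. Next, $|\theta'(0)|=P(0)\le U_1/0.898$ by (7). Since $U_1<0.85$ by (11), we have $h-\cos u_1\ge1-\cos U_1\ge U_1^2/2.125$. Altogether $\epsilon\le0.8g^2+0.66<1.94$.

Let $\kappa_1=g\sigma\sinh v_1/v_1\ge0.63$. Equation (1) can be written as
$$v=2\epsilon\,\Gamma_{\kappa_1}\Big[\frac{\sin u\cosh v}{u}\,u\Big],\qquad u=u_1s-2\epsilon\,\Gamma_\infty\Big[\frac{\cos u\sinh v}{v}\,v\Big].$$
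Regarding the two fractions as given positive functions, this says $u=u_1s-\mathcal Ku$ for a positive linear operator $\mathcal K$. Since $\Gamma_\infty(s,s')\le s(1-s')$,
$$\frac{\mathcal Ks}{s}\le4\epsilon^2(1.14)(1.047)\cdot\frac16\Big[\frac{3+\kappa_1}{6(1+\kappa_1)}-\frac1{20}\Big]<0.98 .$$
Hence $u=u_1\sum_{j\ge0}\mathcal K^{2j}(s-\mathcal Ks)>0$, and then $v>0$. So $u$ is convex and $v$ is concave.

*(ii) The angle at the barrier decreases.* Since $u\le u_1s$, we have $s\cot u\ge\cot u_1$. Insert $u''=-v''\cot u\tanh v$ in (15) and integrate by parts. This gives
$$g\cos u_1\cos\psi_1\ge u_1+\Xi\cot u_1 .$$
Thus $\delta>0$ and $(1+\kappa)\delta\ge\varphi(1-\cos\psi_1)+\Xi\cot\varphi$. Let $\psi_M=\max\psi$ and $\beta=\max\cosh v-1$. We have $\Xi\ge(2\psi_M-\psi_1)^2$, $1-\cos\psi_1\ge0.489\psi_1^2$ and $\beta\le0.559\psi_M^2$. The resulting bound on $\delta$ is smallest at $\psi_1=\psi_M$, so

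$$\delta\ge\frac{0.489\varphi+\cot\varphi}{1+\kappa}\,\psi_M^2\ge1.2\,\beta\ge1.2\,p .\tag{18}$$

*(iii) The inequality $F\ge0$ extends to smaller sources.* We claim that if $0\le\nu\le2\mu\sin\varphi s$ and $\tilde v=\Gamma_\kappa\nu$, then

$$\lambda\int\tilde v^2+B\tilde v_1^2\le2\mu\int s\cos(\varphi s)\,\tilde v .\tag{19}$$

By scaling take $\mu=1$, so that $\tilde v\le Z$. With $q=2s\cos\varphi s-\lambda Z$, it suffices to show $\int q\tilde v\ge B\tilde v_1^2$. The inequality $F\ge0$ reads $\int qZ\ge BZ_1^2$.

At $U=\varphi s$ we have $q/2s=\cos U-(\sin U/U-1/E)/c$. Its $U$-derivative is at most $-\sin U+U/(3c)<0$, and its end values show that $0.39\le q/2s\le0.63$. Hence $\varrho=(\Gamma_\kappa q)/s$ is positive and decreasing, with $\varrho(0)-\varrho(1)=\int(1-s)q$.

Write $\nu=2j\sin\varphi s$ with $0\le j\le1$. Let $\langle\cdot\rangle$ be the average with weight proportional to $s\sin\varphi s$. Then
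$$\tilde v_1=Z_1\langle j\rangle,\qquad \int q\tilde v=(1+\kappa)Z_1\langle j\varrho\rangle .$$
So we need only $\langle j\varrho\rangle\ge\langle j\rangle^2\langle\varrho\rangle$. We have the two bounds
$$\langle j\varrho\rangle\ge\langle\varrho\rangle-(1-\langle j\rangle)\varrho(0),\qquad \langle j\varrho\rangle\ge\langle j\rangle\varrho(1).$$
Averaging them with weights $\langle j\rangle$ and $1-\langle j\rangle$ gives what we need, provided $\varrho(0)-\varrho(1)\le\langle\varrho\rangle$. This condition is
$$\int q\,\big[Z/Z_1-(1+\kappa)(1-s)\big]\,ds\ge0 .$$
Now $Z\ge sZ_1+\frac13s(1-s^2)\sin\varphi$ and $Z_1\le2\varphi/[3(1+\kappa)]\le0.294$. The bracket is therefore at least $\omega=3.74s-0.8s^3-1.94$. We have $\int s\omega>0.116$. The negative part of $\omega$ is at most $(1.94-3.49s)_+$, so $\int s\omega_-<0.1$. Thus $\frac12\int q\omega\ge0.39(0.116)-0.24(0.1)>0$, which proves (19).

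Apply (19) to $\nu=-v''=2\epsilon\sin u\cosh v$. Put $x=\sigma/\sin\varphi$. Since $\sin u\le\sin u_1s\le x\sin\varphi s$, we may take $\mu=\epsilon(1+\beta)x$. By (18), $x\le1-\delta\cot\varphi\le1/h$, so $\kappa x\le\kappa_1\le\kappa$. Also
$$v=\tilde v+s(v_1-\tilde v_1),\qquad v_1=\tilde v_1\frac{1+\kappa}{1+\kappa_1},\qquad \tilde v\ge s\tilde v_1 .$$
Therefore $\tilde v\le v\le r\tilde v$ with $r=(1+\kappa)/(1+\kappa x)$. Finally $r^2x\le1$, since this is equivalent to $(1-x)(1-\kappa^2x)\ge0$. We conclude that

$$\lambda\int v^2+Bv_1^2\le(1+\beta)A_0,\qquad A_0=2\epsilon\int s\cos(\varphi s)\,v .\tag{20}$$

*(iv) The remaining terms are positive.* We have $\cos u-\cos\varphi s\ge\delta\sigma s^2$ and $v\ge sv_1$. Also $(1+\kappa_1)v_1=\int s\nu\le\frac23\epsilon(1+\beta)u_1$. Using (15) and $v_1^2\ge2p-p^2/3$, we get
$$(1+\beta)(A-A_0)\ge\tfrac35(1+\kappa_1)\frac{\sigma}{u_1}\,\delta v_1^2\ge1.68\,\delta p .$$
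Equations (2) and (20) now give $\lambda(R-R_0)\ge f(u_1)+1.68\,\delta p-\beta A$, where
$$f(u)=\frac{\lambda}{gh\sin u}-\frac\lambda\kappa+Bv_1^2-gh\cos u+u .$$
With $\lambda/\kappa=(1+\kappa)\tan\varphi\ge1.785$, we have
$$f(\varphi)\ge\Big[\frac{\lambda}{\kappa h}-\frac B3\Big]p^2\ge1.12p^2,\qquad f'(\varphi)=\frac{(1+\kappa)p}h+\kappa p\le2.88p,$$
$$f''(u)\ge\frac{(1+\kappa)(\tan\varphi+2\cot\varphi)}h+\varphi\ge5.3\qquad(0<u\le\varphi).$$
Moreover $A\le1.94\delta+1.04p$ by (15), and $\beta\le\delta/1.2$ by (18). Taylor's theorem gives

$$\lambda(R-R_0)\ge1.12p^2-2.07\,\delta p+1.03\,\delta^2\ge0.07\,\delta^2>0 .\tag{21}$$

This is the required contradiction.

The supposition $R\le R_0$ was used only to obtain (17), which holds in any case for small $\epsilon$. By (18) and (21), the $\epsilon^4$ coefficient of $R$ is therefore positive at $g=g_c$. The $\epsilon^2$ coefficient has a simple zero there. At $g_c$ the maximum of $G$ is attained only at $V=0$, and $G\to0$ locally uniformly at large voltage. So the maximum tends to $V=0$ as $g\downarrow g_c$. Minimizing the expansion of $R$ in $\epsilon^2$ gives the two exponents, and B is proved.

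These results agree with Yip's curves [4], which show the ZBA up to about $g=1$ and the FBA at larger $g$. His barrier was slightly displaced from the superconductor and his gap was $100E_D$. Our $g_c$ is lower than the value near $1.4$ reported in [9] for the same gap and a small but finite transparency. We have not traced the difference. The dip is very shallow near threshold, and (16) allows a direct check: at $\varphi=0.84$, or $g\approx1.26$, the barrier contributes $+0.0469\epsilon^2$ to $R$ and the wire contributes $-0.0487\epsilon^2$.

The two halves of Yip's conclusion differ in generality. By A, a high barrier gives a ZBA for every profile. A low barrier, however, does not force a dip. Concentrate $w$ near a point $s_0$ close to the normal reservoir. In the limit, the first term of $F$ in (16) is at least $Z(s_0)^2\cot\varphi s_0$, while the others are at most $(\lambda+B)Z(s_0)^2$ in size. So for every finite $g$ some wire has a local maximum at $V=0$. Note also that A compares $G(V,\gamma)$ with the conductance without pair breaking. We have not determined the threshold at fixed $\gamma>0$.

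For experiments with $E_D\ll\Delta$, the criteria involve only normal-state resistances. If the barrier resistance exceeds $0.901$ times the wire resistance, no profile of the wire gives a conductance above the zero-bias value. The conductance at finite temperature is a thermal average of $G$, so no reentrance in temperature occurs either. A uniform wire develops the FBA when this resistance ratio falls below $1/g_c\approx0.80$. For a three-dimensional metal with mean free path $l$ and flux-averaged barrier transmission $\langle T\rangle$, one has $g=3\langle T\rangle L/4l$, so the crossover occurs at $\langle T\rangle\approx1.7\,l/L$.
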